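# Predicting the ultimate supremum with jumps: one barrier or arbitrarily many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the running supremum of a process $X$. We study the minimisation of $\mathsf E(S_T-X_\tau)^p$ over stopping times $\tau\le T$, with no scaling assumption and no restriction on the direction of the jumps. The geometry of the solution changes completely at $p=2$.

For $p\ge2$ it is optimal to stop when $S$ reaches a single barrier. This holds for all Lévy martingales, all martingale diffusions, and many multi-asset and stochastic volatility models. Among smooth superlinear losses, convexity of the derivative is the exact condition.

For $1<p<2$, the closure of any open subset of $(0,\infty)$ is the limit, at the horizon, of the stopping sets of some Lévy martingale. This martingale can be taken arbitrarily close to the stable process at the breakdown point of Bernyk, Dalang and Peskir. There can be infinitely many stopping boundaries at every time.

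We also give an explicit test, valid for every Lévy process with a finite $p$th moment and every horizon, that decides between stopping and continuing at large drawdowns.

## 1. Introduction

An observer who can stop a process $X=(X_t)_{0\le t\le T}$ only once would like to do so near the value $S_T=\sup_{0\le t\le T}X_t$. If missing this value by $y$ costs $f(y)$, the observer faces the problem

$$V=\inf_{0\le\tau\le T}\mathsf E\,f(S_T-X_\tau),\tag{1.1}$$

where $\tau$ ranges over stopping times. For Brownian motion it was solved in [14] when $f(y)=y^2$, and in [17] for other powers. A drift was added in [8], where a second stopping boundary appears if the drift is positive. The ratio loss for geometric Brownian motion was treated in [9] (see [20] for a selling problem with jumps). For concave $f$, conditions under which a Lévy process should be stopped at once or at the end were given in [1]. Prediction problems with an infinite horizon, or one given by a hitting time, have been solved for wider classes of processes [3, 4, 7, 13].

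The closest predecessor of this paper is the work of Bernyk, Dalang and Peskir [5]. They took $f(y)=y^p$ and a stable process of index $\alpha\in(p,2)$ with no negative jumps. Scaling and one-sidedness gave an explicit solution on one side of a curve in the $(\alpha,p)$-plane. On the other side the solution breaks down: a large drawdown $S_t-X_t$ is no longer a reason to stop. Their stated aim was to learn how the jumps affect the stopping boundaries, and they ascribed the breakdown to an interaction between jumps and preferences.

Our purpose is to answer that general question, without scaling or one-sidedness. The main findings (Theorem 8) are as follows.

**I.** If $f'$ is convex, in particular if $f(y)=y^p$ with $p\ge2$, then no jump structure can produce a second boundary. The optimal rule is a single barrier for every process that remains a supermartingale when conditioned to stay below a level. Independent increments are not needed. Convexity of $f'$ cannot be weakened.

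**II.** Let $X$ be a Lévy process with mean $\mu$, Gaussian variance $\sigma^2$ and Lévy measure $\nu$, and let $f(y)=y^p$ with $p>1$. Put

$$\Lambda(y)=-p\mu y^{p-1}+\tfrac12\sigma^2p(p-1)y^{p-2}+\int\Big[((y-z)^+)^p-(y\vee z)^p+pzy^{p-1}\Big]\nu(dz).\tag{1.2}$$

Suppose the drawdown $y$ is large compared with the rise still to come, and $\Lambda(y)$ is not too small. Then one should stop exactly when $\Lambda(y)>0$. The quantitative form of this statement involves one constant, which depends only on $p$. It contains the large-drawdown behaviour found in [5] and [8], and it shows that the breakdown curve is universal for regularly varying tails.

**III.** If $1<p<2$, the jumps can produce any pattern of stopping and continuation intervals. This happens already for arbitrarily small perturbations of the stable process at the breakdown point. Hence no structure theorem for all Lévy martingales exists below $p=2$.

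Several ideas come from elsewhere. Part I uses monotone comparative statics [19] and association [12], and our formula for the barrier is an index formula in the spirit of [2]. The condition on $f'$ is known in economics as prudence [15]. Part II is a uniform version, for a loss that depends on the future, of the analysis of exercise regions near maturity (see [16]). Part III rests on locating the complex zeros of the function whose real zero defines the breakdown curve in [5].

## 2. The optimal prediction problem

1\. Let $\Xi$ be a Hunt process with infinite lifetime on a Polish space, with laws $\mathsf P_\xi$. Let $X_t=\pi(\Xi_t)$, where $\pi$ is continuous and real valued. In the main examples $\Xi=X$, but the state may also include time, several assets or a volatility. Stopping times refer to the usual filtration $(\mathcal F_t)$ of $\Xi$. We write $S_t$ and $I_t$ for the running supremum and infimum of $X$.

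A *loss* is a nonconstant convex $C^1$ function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. It is *prudent* if $f'$ is convex. We assume throughout that

$$\mathsf E_\xi f(c+S_t-I_t)<\infty\qquad\text{for all }\xi,\ t,\ c>0.\tag{2.1}$$

Since $f'(y)\le f(y+1)$, the same then holds with $f'$ in place of $f$.

2\. *Reduction to optimal stopping.* Let $t$ be the time remaining and $s\ge\pi(\xi)$ the record so far. Set

$$J(t,\xi,s;\tau)=\mathsf E_\xi f(s\vee S_t-X_\tau),\qquad G=J(\,\cdot\,;0),\qquad V=\inf_{0\le\tau\le t}J(\,\cdot\,;\tau).\tag{2.2}$$

The stopping set is $D=\{V=G\}$.

By the strong Markov property, $G(T-u,\Xi_u,S_u)$ is the optional projection of $f(S_T-X_u)$. By (2.1) and quasi-left-continuity, this process is càdlàg and of class (D), and its expectation is continuous along monotone sequences of stopping times. For such a process the value process is $V(T-u,\Xi_u,S_u)$, and the first time the two meet is optimal [10, 11]. Thus

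$$\tau_*=\inf\{u\in[0,T]:(T-u,\Xi_u,S_u)\in D\}\tag{2.3}$$

is optimal in (1.1), and the problem is to describe $D$.

3\. If $X$ is a Lévy process, the functions in (2.2) depend on $(\xi,s)$ only through the drawdown $y=s-X_0$. We then take $X_0=0$, write $J(t,y;\tau)$, $G(t,y)$ and $V(t,y)$, and put

$$D_t=\{y\ge0:V(t,y)=G(t,y)\}.$$

4\. *A condition on the process.* We say that $X$ satisfies (M) if

$$\mathsf E_\xi\big[X_u-X_0;\ S_t\le s\big]\le0\qquad\text{for all }\xi,\ s\text{ and }0\le u\le t.\tag{M}$$

A Markov process on an interval is *monotone* if $x\mapsto\mathsf P_x(X_u>a)$ is nondecreasing for all $u$ and $a$. Lévy processes and regular one-dimensional diffusions are monotone. So is every Markov process whose copies from different starting points can be coupled so as to stay ordered.

**Proposition 1.** *Condition (M) holds in each of the following cases:*

(i) *$X$ is a monotone Markov process and a supermartingale;*

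(ii) *$X$ is a sum of finitely many independent processes as in* (i);

(iii) *$X_t=X_0+L_{A_t}$, where $L$ is a Lévy martingale and $A$ is a continuous nondecreasing process with $A_0=0$, independent of $L$.*

**Proof.** Fix a finite grid in $[0,t]$ containing $0$, $u$ and $t$, and let $S'$ be the maximum of $X$ over the grid.

In case (i), generate each value on the grid as a conditional quantile, given the previous value, of a new independent uniform variable. By monotonicity, $X_u$ and $S'$ are nondecreasing functions of these variables. The same is true in case (ii). Two nondecreasing functions of independent variables are nonnegatively correlated (Harris's inequality, see [12]). Hence

$$\mathsf E_\xi[X_u-X_0;\,S'\le s]\le\mathsf E_\xi[X_u-X_0]\;\mathsf P_\xi(S'\le s)\le0.$$

In case (iii) this argument applies conditionally on $A$, since the increments are then independent and centred.

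Along nested grids that become dense we have $S'\uparrow S_t$, and (M) follows by dominated convergence. ∎

## 3. The optimal stopping problem

1\. We first show that the incentive to continue can only fall when the record rises.

**Proposition 2.** *Suppose that (M) holds and that $f$ is prudent. Then $s\mapsto(G-V)(t,\xi,s)$ is nonincreasing, and $D=\{s\ge b(t,\xi)\}$, where*

$$b(t,\xi)=\sup_{0\le\tau\le t}\ \inf\{s\ge\pi(\xi):J(t,\xi,s;\tau)\ge G(t,\xi,s)\}\in[\pi(\xi),\infty].\tag{3.1}$$

**Proof.** Fix $t$, $\xi$ and a level $r$ with $\mathsf P_\xi(S_t\le r)>0$. For $u<v\le t$ and $F\in\mathcal F_u$, the Markov property and (M) give

$$\mathsf E_\xi[X_v-X_u;\,F,\,S_t\le r]=\mathsf E_\xi\Big[\mathsf E_{\Xi_u}[X_{v-u}-X_0;\,S_{t-u}\le r];\ F,\ S_u\le r\Big]\le0.$$

So $X$ is a supermartingale on $[0,t]$ under $\mathsf P_\xi(\,\cdot\mid S_t\le r)$. The function $f'$ is convex and nondecreasing. Optional sampling and Jensen's inequality under the conditioned measure therefore yield

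$$\mathsf E_\xi\big[f'(r-X_\tau)-f'(r-X_0);\ S_t\le r\big]\ge0\tag{3.2}$$

for every stopping time $\tau\le t$. This is trivial if $\mathsf P_\xi(S_t\le r)=0$.

For $x\le S_t$ and $s<s'$ we have

$$f(s'\vee S_t-x)-f(s\vee S_t-x)=\int_s^{s'}f'(r-x)\,1_{\{S_t\le r\}}\,dr .$$

Apply this with $x=X_\tau$ and with $x=X_0$, subtract, and take expectations. By (3.2), the function

$$\Delta_\tau(s)=J(t,\xi,s;\tau)-G(t,\xi,s)$$

is continuous and nondecreasing. Hence $G-V=\sup_\tau(-\Delta_\tau)$ is nonincreasing in $s$. The section of $D$ at $(t,\xi)$ is the intersection over $\tau$ of the sets $\{\Delta_\tau\ge0\}$. Each of these is a closed half-line or empty, which gives (3.1). ∎

2\. Prudence is also necessary.

**Proposition 3.** *Let $f$ be a loss that is $C^2$ on $(0,\infty)$, satisfies $f(y)/y\to\infty$, and is not prudent. Then there are $y_1<y_2$ and a bounded martingale satisfying (M) with the following property. For every $t>0$, stopping at once is optimal with initial drawdown $y_1$ and is not optimal with initial drawdown $y_2$.*

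**Proof.** Let $X_u=\zeta1_{\{e\le u\}}$, where $e$ is exponential and $\zeta$ is bounded, centred and independent of $e$. The state $\Xi$ records whether the jump has occurred. Condition (M) holds because $\mathsf E[\zeta;\zeta\le s]\le0$.

For any stopping time $\tau\le t$, the event $\{e\le\tau\}$ is independent of $\zeta$. With initial drawdown $y$, we therefore have $J-G=\mathsf P(e\le\tau)\lambda(y)$, where

$$\lambda(y)=\mathsf E\big[f((y-\zeta)^+)-f(y\vee\zeta)+\zeta f'(y)\big].$$

So stopping at once is optimal exactly when $\lambda(y)\ge0$.

Choose $0<y_1<y_2$ and $c>0$ with $f''(y_2)<2c<f''(y_1)$. Let $\zeta$ equal $N$ with probability $c\delta^2/f(N)$, and let it equal $\pm\delta$ otherwise, with the two probabilities chosen so that $\mathsf E\zeta=0$. As $\delta\to0$ and $N\to\infty$ we have $N/f(N)\to0$. These two probabilities then tend to $1/2$, and

$$\delta^{-2}\lambda(y)\to\tfrac12f''(y)-c.$$

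Thus $\lambda(y_1)>0>\lambda(y_2)$ for suitable $\delta$ and $N$. ∎

3\. *The ratio loss.* Only (3.2) was needed for the conclusion of Proposition 2. Let $X$ be any monotone Markov process and $f(y)=e^y-1$. Then (1.1) minimises the expected ratio of the highest price $e^{S_T}$ to the selling price.

If $e^{-X}$ is a submartingale, Harris's inequality gives $\mathsf E_x[e^{-X_u}-e^{-X_0};S_t\le r]\ge0$. This leads to (3.2) as above, so the optimal rule is a barrier.

If $e^{-X}$ is a supermartingale, Harris's inequality gives $\mathsf E_x[e^{s\vee S_t}(e^{-X_u}-e^{-X_0})]\le0$. Then $G(T-u,X_u,S_u)$ is a supermartingale and $\tau=T$ is optimal.

For a Lévy process one of these cases always occurs. This extends the alternative found in [9] for geometric Brownian motion.

## 4. The sign test

1\. From now on $f(y)=y^p$ with $p>1$. The process $X$ is a Lévy process, not identically zero, with $\mathsf E|X_1|^p<\infty$. Then (2.1) holds by [18, Theorem 25.18]. The letter $C$ denotes constants that depend only on $p$. Set

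$$k(y,s,z)=f((y-z)\vee s)-f(y\vee(z+s))+zf'(y\vee s),\qquad m(z)=z^2(1+|z|)^{p-2}.\tag{4.1}$$

Suppose the drawdown is $y$, a jump of size $z$ occurs, and the process afterwards rises by $s$. The first two terms of $k$ compare stopping just after the jump with stopping just before it. The integrand in (1.2) is $k(y,0,z)$.

We measure $\Lambda$ against the total activity at scale $y$:

$$Q(y)=|\mu|y^{p-1}+\sigma^2y^{p-2}+\int z^2(y+|z|)^{p-2}\,\nu(dz),\qquad\rho(y)=\frac{\Lambda(y)}{Q(y)}.\tag{4.2}$$

By (A.1) in the Appendix, $\rho$ is continuous on $(0,\infty)$ and $|\rho|\le C$.

2\. We begin in discrete time. Let $W$ be a random walk started at $0$ and adapted to a filtration $(\mathcal G_i)$, with each step independent of the past. Let the step law $F$ have mean $d$ and a finite $p$th moment. Put $\overline W_i=\max_{0\le l\le i}W_l$ and

$$\lambda=\int k(1,0,z)\,F(dz)-pd,\qquad q=\int m\,dF+|d|,\qquad j(\tau)=\mathsf E(1\vee\overline W_n-W_\tau)^p.$$

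**Proposition 4.** *There is $c=c(p)\in(0,1/2)$ with the following property. Let $\varepsilon\in(0,1]$, suppose that $\|\overline W_n\|_p\le c^4\varepsilon^3$, and put $\gamma=\min\{i:|W_i|>c\varepsilon\}$.*

(i) *If $\lambda\ge\varepsilon q$, then $j(\tau)\ge j(0)$ for every stopping time $\tau\le n$.*

(ii) *If $\lambda\le-\varepsilon q$, then $j(\gamma\wedge n)\le j(0)-\tfrac12\varepsilon q\,\mathsf E(\gamma\wedge n)$.*

**Proof.** Write $\delta=c\varepsilon$, $r=\|\overline W_n\|_p\le1$, $U=1\vee\overline W_n$ and $Y_i=1\vee\overline W_i-W_i$.

1\. *Before $\gamma$.* Let $z=W_{i+1}-W_i$ and $s=\max_{i<l\le n}(W_l-W_{i+1})$. Then $z$, $s$ and $\mathcal G_i$ are independent, and

$$U-W_i=Y_i\vee(z+s),\qquad U-W_{i+1}=(Y_i-z)\vee s.$$

Summing the increments of the loss, we obtain for every stopping time $\tau\le n$

$$j(\tau)-j(0)=\mathsf E\sum_{i<\tau}H_{n-i-1}(Y_i),\qquad H_l(y)=\int\mathsf E\,k(y,\overline W_l,z)\,F(dz)-d\,\mathsf Ef'(y\vee\overline W_l).\tag{4.3}$$

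For $i<\gamma$ we have $Y_i=1-W_i\in[1-\delta,1+\delta]$. For such $y$, estimate (A.2) and the bound $|f'(y\vee s)-p|\le C(\delta+s+s^p)$ give $|H_l(y)-\lambda|\le Cq(\delta+r)$. Therefore

$$\big|j(\tau\wedge\gamma)-j(0)-\lambda\,\mathsf E(\tau\wedge\gamma)\big|\le Cq(\delta+r)\,\mathsf E(\tau\wedge\gamma).\tag{4.4}$$

2\. *After $\gamma$.* On $\{\gamma<\tau\}$ we have

$$\mathsf E[f(U-W_\gamma)\mid\mathcal G_\gamma]\le f(Y_\gamma)+r^p.$$

On the same event $U-W_\tau\ge(Y_\gamma-(W_\tau-W_\gamma))^+$, and

$$\mathsf E[W_\tau-W_\gamma\mid\mathcal G_\gamma]\le nd^+\le\mathsf E\overline W_n\le r.$$

By convexity, $\mathsf E[f(U-W_\tau)\mid\mathcal G_\gamma]\ge f(Y_\gamma)-rf'(Y_\gamma)$.

Since $Y_\gamma\le1+|W_\gamma|$ and $|W_\gamma|>\delta$, the conditional gain from continuing beyond $\gamma$ is at most

$$Cr(1+|W_\gamma|)^{p-1}\le Cr\delta^{-2}m(W_\gamma).$$

By (A.3) we have $\mathsf E[m(W_{i+1})-m(W_i)\mid\mathcal G_i]\le Cq$ for $i<\gamma$. Hence $\mathsf E\,m(W_{\tau\wedge\gamma})\le Cq\,\mathsf E(\tau\wedge\gamma)$, and

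$$j(\tau)-j(\tau\wedge\gamma)\ge-Cr\delta^{-2}q\,\mathsf E(\tau\wedge\gamma).\tag{4.5}$$

3\. We have $\delta+r+r\delta^{-2}\le3c\varepsilon$. For small $c$, the error terms in (4.4) and (4.5) therefore add up to at most $\frac12\varepsilon q\,\mathsf E(\tau\wedge\gamma)$. Together the two estimates give (i), and (4.4) with $\tau=n$ gives (ii). ∎

The error in (4.5) is proportional to $\mathsf E(\tau\wedge\gamma)$ and not to $n$. This is what allows us to rule out very short waiting times as well.

3\. We now pass to continuous time.

**Proposition 5.** *There is a constant $K=K(p)$ such that, for every $X$ as above and all $t,y>0$ with*

$$y\,|\rho(y)|^3>K\,\|S_t\|_p,\tag{4.6}$$

*we have $y\in D_t$ if and only if $\Lambda(y)>0$.*

**Proof.** Replacing $X$ by $X/y$, we may assume that $y=1$. Put $\varepsilon=\min(1,|\rho(1)|/2)$. Since $|\rho|\le C$, condition (4.6) with $K$ large implies $\|S_t\|_p\le c^4\varepsilon^3$.

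Let $n$ run through the powers of $2$, and put $h=t/n$ and $W_i=X_{ih}$. Then $\overline W_n\uparrow S_t$. We claim that

$$\lambda/h\to\Lambda(1),\qquad q/h\to Q(1).\tag{4.7}$$

Let $g$ be a $C^2$ function with $g(0)=g'(0)=0$ and $|g''(z)|\le\text{const}\,(1+|z|)^{p-2}$. Dynkin's formula and dominated convergence give

$$h^{-1}\mathsf Eg(X_h)\to\tfrac12\sigma^2g''(0)+\int g\,d\nu.$$

This applies to $g=m$. Smoothing $k(1,0,\cdot)$ near $z=1$ produces such a function $g$, and changes it by at most an arbitrarily small multiple of $m$. The limit therefore holds for $k(1,0,\cdot)$ too. As $d=\mu h$, this proves (4.7).

Suppose that $\Lambda(1)>0$. Then Proposition 4(i) applies for small $h$. Given a stopping time $\tau\le t$, apply it to $\lceil\tau/h\rceil$ and let $h\to0$. Right-continuity and dominated convergence give $J(t,1;\tau)\ge G(t,1)$. Thus $1\in D_t$.

Suppose that $\Lambda(1)<0$. Then Proposition 4(ii) applies for small $h$. The time $h(\gamma\wedge n)$ is a stopping time for $X$, and

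$$h\gamma\ge\gamma_0:=\inf\{u:|X_u|>c\varepsilon\}>0\quad\text{a.s.}$$

Since $\|S_t-\overline W_n\|_p\to0$, we obtain

$$V(t,1)\le G(t,1)-\tfrac12\varepsilon\,Q(1)\,\mathsf E(\gamma_0\wedge t)<G(t,1).$$

Thus $1\notin D_t$. ∎

## 5. Predicting the ultimate supremum

1\. Let $1<p<2$. By Proposition 5, we can prescribe the stopping set if we can prescribe the sign of $\Lambda$. The map $\nu\mapsto\Lambda$ is a Mellin convolution. Its symbols for upward and downward jumps are

$$M_\pm(a)=\int_0^\infty k(1,0,\pm z)\,z^{-1-a}\,dz\qquad(p<\operatorname{Re}a<2).$$

Integrating by parts twice, and noting that $\partial_zk(1,0,z)$ jumps by $-p$ at $z=1$, we find

$$M_+(a)=\frac{\Gamma(-a)\Gamma(p+1)}{\Gamma(p+1-a)}-\frac{p}{a(a-p)},\qquad M_-(a)=\frac{\Gamma(-a)\Gamma(a-p)}{\Gamma(-p)}.\tag{5.1}$$

In particular $M_->0$ on $(p,2)$. For real $\alpha$, the quantity $\alpha M_+(\alpha)$ is a positive multiple of the function $\ell(\alpha,p)$ in [5, (5.19)]. Its real zero is therefore the breakdown point of [5].

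**Proposition 6.** *In the strip $p<\operatorname{Re}a<2$ the function $M_+$ has exactly one zero $\alpha_p$. This zero is real and simple, and $M_+<0$ on $(p,\alpha_p)$. Moreover $M_+(a)\sim-p/a^2$ as $|\operatorname{Im}a|\to\infty$, uniformly in the strip.*

**Proof.** The first term of $M_+$ in (5.1) is $O(|a|^{-p-1})$, which gives the last claim. That term has no zeros in the strip and is positive on $(p,2)$. Dividing $M_+$ by it leaves $1-R(a)$, where

$$R(a)=\frac{\Gamma(p-a)}{\Gamma(p)\Gamma(1-a)}=\frac{a-1}{a-p}\;p\prod_{n\ge1}\frac{(n+p)(n+1-a)}{(n+1)(n+p-a)}.$$

On $(p,2)$ every factor is positive, and each factor that depends on $a$ has a negative derivative. Also $R(p+)=\infty$ and $R(2-)=0$. This gives exactly one real solution of $R=1$. It is simple, and $M_+$ has the stated sign.

Now let $a=\alpha+i\omega$ with $\omega>0$, and put $\theta(x)=\arctan(\omega/x)$, which decreases on $(0,\infty)$. An argument of $R(a)$ is

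$$-\big[\theta(\alpha-p)-\theta(\alpha-1)\big]-\sum_{n\ge1}\big[\theta(n+1-\alpha)-\theta(n+p-\alpha)\big].$$

The first bracket lies in $(0,\pi/2)$. The terms of the series are positive. Replacing $p$ by $2$ in them gives a larger, telescoping series with sum $\theta(2-\alpha)<\pi/2$. So the argument lies in $(-\pi,0)$, and $R(a)\ne1$. The case $\omega<0$ follows by conjugation. ∎

2\. The absence of complex zeros lets us invert the convolution.

**Proposition 7.** *Let $\alpha\in(p,\alpha_p]$, and let $\zeta$ be a real smooth function on $\mathbb R$ that is bounded together with all its derivatives. Then there is a bounded continuous real function $g$ such that*

$$\int_0^\infty k(y,0,z)\,g(\log z)\,z^{-1-\alpha}\,dz=y^{p-\alpha}\,\zeta'(\log y)\qquad(y>0).\tag{5.2}$$

**Proof.** Write $(\kappa\star g)(x)=\int\kappa(u)g(x+u)\,du$ and $\hat\kappa(\omega)=\int\kappa(u)e^{i\omega u}\,du$. Take $\kappa(u)=k(1,0,e^u)e^{-\alpha u}$. This function is integrable, and $\hat\kappa(\omega)=M_+(\alpha-i\omega)$. By homogeneity of $k$, equation (5.2) reads $\kappa\star g=\zeta'$.

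By Proposition 6, the function

$$\omega\mapsto\frac{i\omega}{(1+\omega^2)^3\,M_+(\alpha-i\omega)}$$

is analytic and $O((1+|\omega|)^{-3})$ in a strip around the real axis. When $\alpha=\alpha_p$, the factor $i\omega$ cancels the simple zero. So this function equals $\hat\chi$ for a real function $\chi$ that decays exponentially. Put

$$g=\chi\star\zeta_1,\qquad\zeta_1=(1-d^2/dx^2)^3\zeta.$$

Then $g$ is bounded and continuous. Let $\beta$ be the integrable kernel with $\hat\beta=(1+\omega^2)^{-3}$. Comparing Fourier transforms gives $\kappa*\chi=-\beta'$. Hence

$$\kappa\star g=(-\beta')\star\zeta_1=\beta\star\zeta_1'=\zeta'.\qquad∎$$

3\. For $\alpha\in(p,\alpha_p]$ put $c_\alpha=-M_+(\alpha)/M_-(\alpha)\ge0$ and

$$n_\alpha(z)=z^{-1-\alpha}1_{\{z>0\}}+c_\alpha|z|^{-1-\alpha}1_{\{z<0\}}.\tag{5.3}$$

The stable martingale with this Lévy density has $\Lambda\equiv0$. For $\alpha=\alpha_p$ it has no negative jumps, and it is the process of [5] at the breakdown point. We can now state the main result.

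**Theorem 8.** **I.** *Suppose that $X$ satisfies (M) and $f$ is prudent, for instance $f(y)=y^p$ with $p\ge2$. Then*

$$\tau_*=\inf\{u\in[0,T]:S_u\ge b(T-u,\Xi_u)\}$$

*is optimal in (1.1), and the stopping set is $\{s\ge b\}$, with $b$ given by (3.1). Among superlinear losses that are $C^2$ on $(0,\infty)$, only the prudent ones give a stopping set of this form for all martingales satisfying (M).*

**II.** *Let $f(y)=y^p$ with $p>1$. For every nonzero Lévy process with a finite $p$th moment and all $t,y>0$ satisfying (4.6), it is optimal to stop at drawdown $y$ with time $t$ remaining if and only if $\Lambda(y)>0$.*

**III.** *Let $f(y)=y^p$ with $1<p<2$. Let $\alpha\in(p,\alpha_p]$ and $\varepsilon\in(0,1)$, and let $A$ and $B$ be any disjoint open subsets of $(0,\infty)$. There is a pure jump Lévy martingale whose Lévy density $n$ satisfies $|n-n_\alpha|\le\varepsilon n_\alpha$ and which has the following property. For all compact sets $A_0\subset A$ and $B_0\subset B$ there is $t_0>0$ such that*

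$$A_0\subset D_t\quad\text{and}\quad B_0\cap D_t=\varnothing\qquad(0<t\le t_0).\tag{5.4}$$

*Suppose in addition that $A$ and $B$ are nonempty and invariant under multiplication by some $L>1$. Then the martingale can be chosen so that, for every $T$ and all large $j$, (5.4) holds for $L^jA_0$ and $L^jB_0$ with $t_0=T$. In that case $D_t$ has infinitely many connected components for every $t>0$.*

**Proof.** Part I follows from (2.3) and Propositions 2 and 3. Part II is Proposition 5.

For part III, choose a smooth integrable function $\varphi$ with bounded derivatives that is positive on $\log A$ and negative on $\log B$. A series of bump functions with small coefficients will do. In the invariant case take instead a $(\log L)$-periodic $\varphi$ with these signs, and weight its positive and negative parts so that it has mean zero.

In both cases $\varphi=\zeta'$ with $\zeta$ as in Proposition 7. After multiplying $\varphi$ by a positive constant, we may assume that the resulting function $g$ satisfies $|g|\le\varepsilon$. Define

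$$n(z)=n_\alpha(z)\big(1+g(\log z)\big)\quad(z>0),\qquad n(z)=n_\alpha(z)\quad(z<0),$$

and take $\mu=\sigma=0$. The $p$th moment is finite because $\alpha>p$. Since $\Lambda$ is linear in $\nu$ and vanishes for $n_\alpha$, equation (5.2) gives

$$\Lambda(y)=y^{p-\alpha}\varphi(\log y),\qquad Q(y)\le\text{const}\cdot y^{p-\alpha}.$$

Thus $\rho(y)$ has the sign of $\varphi(\log y)$, and $|\rho(y)|$ is at least a fixed positive multiple of $|\varphi(\log y)|$.

In particular $y|\rho(y)|^3$ is bounded away from zero on $A_0\cup B_0$. Since $\|S_t\|_p\to0$ as $t\to0$, part II gives (5.4).

In the invariant case $y|\rho(y)|^3$ is at least a fixed positive multiple of $L^j$ on $L^j(A_0\cup B_0)$. For large $j$ this exceeds $K\|S_T\|_p$, so part II applies for all $t\le T$. Both $D_t$ and its complement are then unbounded, so $D_t$ has infinitely many components. ∎

Every Lévy martingale satisfies (M), so the processes in part III belong to the class covered by part I. It is the exponent alone that separates the two behaviours.

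4\. Part II gives explicit answers in the standard cases. Say that *large drawdowns are stopped* if for each $T$ there is $y_T$ with $[y_T,\infty)\subset D_t$ for all $t\le T$. Say that they are *continued* if instead $[y_T,\infty)\cap D_t=\varnothing$ for all $0<t\le T$.

**Proposition 9.** *Let $X$ and $p$ be as in Theorem 8, part II.*

(i) *Large drawdowns are stopped if $\mu<0$ and continued if $\mu>0$.*

(ii) *If $\mu=0$ and $v=\operatorname{Var}X_1<\infty$, they are stopped.*

(iii) *Let $\mu=0$ and $p<\alpha<2$. Suppose that $y^\alpha\nu(\{\pm z>y\})/l(y)\to c_\pm$ as $y\to\infty$, where $l$ is slowly varying and $c_++c_->0$. Large drawdowns are stopped if $c_+M_+(\alpha)+c_-M_-(\alpha)>0$, and continued if this number is negative.*

(iv) *If $\mu=0$ and $p\ge2$, then $D_t=[b(t),\infty)$, where $b$ is finite and nondecreasing and*

$$b(0+)=y_0:=\inf\{y>0:\Lambda(y)>0\}.$$

**Proof.** For (i)–(iii) it suffices, by Proposition 5, to find a nonzero limit of $\rho(y)$ as $y\to\infty$. By (A.1) and dominated convergence, this limit is $-p\operatorname{sgn}\mu$ in case (i) and $p(p-1)/2$ in case (ii).

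In case (iii), Karamata's theorem [6] shows that the finite measures $y^\alpha l(y)^{-1}m(z)\,\nu(y\,dz)$ converge weakly to $\alpha c_\pm m(z)|z|^{-1-\alpha}dz$ on $\{\pm z>0\}$. The Gaussian term is negligible, and $k(1,0,\cdot)/m$ is bounded and continuous. So $\rho(y)$ tends to a positive multiple of $c_+M_+(\alpha)+c_-M_-(\alpha)$.

In case (iv), the form of $D_t$ follows from Theorem 8, part I, and $b$ is finite by (ii). The derivative $\partial_sk(y,s,z)$ is given as follows:

| | $z+s<y$ | $z+s>y$ |
|---|---|---|
| $s<y$ | $0$ | $f'(s)-f'(s+z)$, with $z>0$ |
| $s>y$ | $zf''(s)$, with $z<0$ | $f'(s)-f'(s+z)+zf''(s)$ |

Every entry is nonpositive because $f'$ is convex and increasing. So when $d=0$, the function $H_l$ in (4.3) is nonincreasing in $l$. Identity (4.3) holds for any initial drawdown. Passing to the limit as in Proposition 5, we see that $J(t,y;\tau)-G(t,y)$ does not increase when the horizon $t$ is extended and $\tau$ is kept fixed. Hence $b$ is nondecreasing.

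Finally, $\partial_yk(y,0,z)$ equals $f'(y-z)-f'(y)+zf''(y)\ge0$ for $z<y$, and $zf''(y)>0$ for $z>y$. Thus $\Lambda$ is nondecreasing. If $\Lambda(y)\le0$, then $\nu((y,\infty))>0$, and so $\Lambda$ increases strictly near $y$. It follows that $\Lambda<0$ on $(0,y_0)$ and $\Lambda>0$ on $(y_0,\infty)$. Proposition 5 now gives $b(0+)=y_0$. ∎

For $p=2$ and $\mu=0$ one has

$$\Lambda(y)=v-2\int_{z>y}z(z-y)\,\nu(dz).$$

The boundary therefore stays away from zero up to the horizon precisely when upward jumps carry more than half of the variance.

5\. The many components in part III matter even when the drawdown starts at zero. To see this, take $\alpha<\alpha_p$ close to $\alpha_p$, and $\varepsilon$ small. For the density $n_{\alpha_p}$ it is shown in [5, (5.10) and (5.11)] that $0\notin D_1$.

Two Lévy martingales $X$ and $X'$ with densities $n$ and $n'$ can be built from three independent ones, with densities $n\wedge n'$, $(n-n')^+$ and $(n'-n)^+$. The enlarged filtration does not change the values. The two values of $V(1,0)^{1/p}$ then differ by at most $2\|\sup_{u\le1}|X_u-X'_u|\|_p$, and the same holds for $G(1,0)^{1/p}$. By the Burkholder–Davis–Gundy inequality, this bound tends to zero with $\int m\,|n-n'|\,dz$.

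Hence $0\notin D_1$ whenever $|n-n_\alpha|\le\varepsilon n_\alpha$. This class of processes is invariant under $X_u\mapsto t^{-1/\alpha}X_{tu}$, so $0\notin D_t$ for every $t>0$. By Blumenthal's zero–one law, $\tau_*>0$ almost surely. Since $c_\alpha>0$, negative jumps of every size occur. The compensation formula then shows that, with positive probability, the drawdown jumps into any given open interval no later than $\tau_*$.

6\. Two limitations should be noted. We do not obtain a closed form for the barrier in part I. Also, for $p<2$, part II says nothing about drawdowns of order $\|S_t\|_p$ or smaller. In particular it does not decide whether the stopping set of the stable process is empty beyond the breakdown point, a question raised in [5]. Part III shows that any structure theorem for $p<2$ must use special features of the Lévy measure.

## Appendix

We prove the elementary estimates used in Section 4.

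**Proposition 10.** *For $y\in[1/2,3/2]$, $s\ge0$, $|x|\le1/2$ and $z\in\mathbb R$,*

$$|k(y,s,z)|\le C(1+s^p)\,m(z),\tag{A.1}$$

$$|k(y,s,z)-k(1,0,z)|\le C\big(|y-1|+s+s^p\big)\,m(z),\tag{A.2}$$

$$|m(x+z)-m(x)-zm'(x)|\le C\,m(z).\tag{A.3}$$

**Proof.** Put $w=y\vee s\ge1/2$. The numbers $y\vee(z+s)$ and $(y-z)\vee s$ differ by $z$, and both lie within $|z|$ of $w$. By the mean value theorem,

$$k(y,s,z)=-z\big(f'(\theta)-f'(w)\big)\qquad\text{for some }\theta\ge0\text{ with }|\theta-w|\le|z|.$$

Thus $|k|\le Cz^2w^{p-2}$ if $|z|\le w/2$, and $|k|\le C|z|^p$ otherwise. In both cases $|k|\le Cz^2(w+|z|)^{p-2}$. This gives (A.1), and hence (A.2) when $s>1/4$.

Let $s\le1/4$. If $|z|\le1/4$, then $k(y,s,z)=k(y,0,z)$. If $|z|>1/4$, then $|\partial_sk|\le C(1+|z|)^{p-1}\le Cm(z)$. In either case $|k(y,s,z)-k(y,0,z)|\le Cs\,m(z)$.

Next, $k(y,0,z)$ is continuous in $y$. Its $y$-derivative is $f'(y-z)-f'(y)+zf''(y)$ for $z<y$, and $zf''(y)$ for $z>y$. This is at most $Cz^2$ in absolute value when $|z|\le1/4$, and at most $C\big(|z|+(1+|z|)^{p-1}\big)\le Cm(z)$ otherwise. This completes the proof of (A.2).

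Finally, $m$ is $C^2$ with $|m''(u)|\le C(1+|u|)^{p-2}$. By Taylor's formula, the left side of (A.3) is at most

$$Cz^2\int_0^1(1+u|z|)^{p-2}\,du\le Cm(z),$$

where the last step uses $p>1$. ∎
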